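\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Trace estimates up to the boundary]{Vorticity trace estimates and higher derivative estimates up to a no-slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori trace estimates for derivatives of every order of solutions to the 3D Navier--Stokes equation, valid up to and on a smooth no-slip boundary. They are of strong type and linear in the energy dissipation. On $d$-dimensional sets, $\nabla^ku$ reaches the scaling exponent $\frac{d+1}{k+1}$ whenever $(k+1)\min\{d,2\}<3(d+1)$. For example, $\nabla^4u\in L^{4/5}$ up to the boundary and $\nabla^3u\in L^{3/4}$ on it. The main tool is a blow-up argument at the wall which gives approximation by smooth flows, with almost cubic error, in place of $\e$-regularity.
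\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies how large the derivatives of a viscous incompressible flow can be near a solid wall. Let $\Omega\subset\R^3$ be a domain, $T\in(0,\infty]$ and $\Omega_T=(0,T)\times\Omega$. We consider classical solutions of
\begin{equation}\label{ns}
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla P=\Delta u,\quad \div u=0&&\text{in }\Omega_T,\\
&u=0&&\text{on }(0,T)\times\partial\Omega .
\end{aligned}
\end{equation}
We write $\omega=\curl u$, $\delta(x)=\dist(x,\partial\Omega)$ and
\[
\D=\|\nabla u\|_{L^2(\Omega_T)}^2\le\tfrac12\|u(0)\|_{L^2(\Omega)}^2 .
\]
A bound in terms of $\D$ is a priori: it persists up to a possible first blow-up time.

Yang \cite[Theorem 1.1]{Y} constructed a scale function $s$ with $|\nabla^n\omega|\le C_ns^{-n-2}$ such that
\[
\|s^{-1}\ind{s<r_*}\|^{d+1}_{L^{d+1,\infty}(\Gamma_T)}\le C\D
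\]
on the space-time graph $\Gamma_T$ of any moving $d$-dimensional Lipschitz graph. For $d\ge2$ he also obtained a bound in $L^{d-1,\infty}$ at each fixed time. Here $r_*$ is comparable to $\min\{\sqrt t,\delta(x),r_0\}$, where $r_0$ is a length attached to $\Omega$.

These estimates are of weak type, and they ignore the region $|\nabla^n\omega|\lesssim\delta^{-n-2}$. In particular they say nothing on the wall, where vorticity is created. Our aim is to remove the wall from the cutoff and to replace weak norms by strong ones. The obstacle is that higher local regularity fails at a no-slip boundary \cite{K}. The pressure transmits fast oscillations from far away, and the wall turns them into thin layers.

\subsection{Main results}

Let $0\le d\le3$ be real. A \emph{$d$-dimensional family} is a measurable family $(\mu_t)_{0<t<T}$ of Borel measures on $\overline\Omega$ with $\mu_t(B_r(x))\le r^d$ for all $t,x,r$. Up to a constant factor, this includes the Hausdorff measures on the graphs of \cite{Y} and the surface measure of $\partial\Omega$. Put
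\[
\bar d=\min\{d,2\},\qquad \tau(t)=\min\{\sqrt t,1\}.
\]

\begin{theorem}\label{main}
Let $\Omega$ be a bounded domain with smooth boundary, $(\mu_t)$ a $d$-dimensional family, and $u$ a classical solution of \eqref{ns}.
\begin{enumerate}[\upshape(a)]
\item Let $k\ge1$ and
\begin{equation}\label{range}
q=\frac{d+1}{k+1}\ \text{ if }(k+1)\bar d<3(d+1),\qquad 0<q<\frac{d+1-\bar d}{k-2}\ \text{ otherwise}.
\end{equation}
There is $C=C(\Omega,d,k,q)$ such that
\[
\int_0^T\!\!\int_{\overline\Omega}|\nabla^ku|^q\,\ind{|\nabla^ku|>C\tau^{-k-1}}\,d\mu_t\,dt\le C\D .
\]
\item If $\frac73<d\le3$, there is $C=C(\Omega,d)$ such that for every $t\in(0,T)$,
\[
\int_{\overline\Omega}|\omega(t)|^{\frac{d-1}2}\,\ind{|\omega(t)|>C\tau(t)^{-2}}\,d\mu_t\le C\D .
\]
\end{enumerate}
\end{theorem}

With $k=n+1$, the first exponent in \eqref{range} is the exponent $\frac{d+1}{n+2}$ that \cite{Y} gives for $\nabla^n\omega$. The cutoff no longer depends on $x$, and the whole velocity gradient is controlled without any norm of the pressure. Since $\mu_t(\overline\Omega)\le C(\Omega)$, the following is immediate.

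\begin{corollary}
In the setting of Theorem \ref{main}{\upshape(a)}, for $0<t_0<T<\infty$,
\[
\int_{t_0}^T\!\!\int_{\overline\Omega}|\nabla^ku|^q\,d\mu_t\,dt\le C\big(\|u(0)\|_{L^2}^2+T\tau(t_0)^{-(k+1)q}\big).
\]
For integer $d$ the exponent $q$ is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
&k=1&k=2&k=3&k=4&k\ge5\\\hline
d=3\ (\text{all of }\Omega)&2&\frac43&1&\frac45&<\frac2{k-2}\\
d=2\ (\text{surfaces, including }\partial\Omega)&\frac32&1&\frac34&<\frac12&<\frac1{k-2}\\
d=1\ (\text{curves in }\overline\Omega)&1&\frac23&\frac12&\frac25&<\frac1{k-2}\\
d=0\ (\text{points of }\overline\Omega)&\frac12&\frac13&\frac14&\frac15&\frac1{k+1}
\end{array}
\]
\end{corollary}

We compare this with the earlier results known to us.
\begin{enumerate}
\item Away from the boundary, Constantin \cite{C} proved $\nabla^2u\in L^{4/3-\e}$ and Lions \cite{L} proved $\nabla^2u\in L^{4/3,\infty}$. Vasseur \cite{V} and Choi--Vasseur \cite{CV} treated higher derivatives. Vasseur--Yang \cite{VY1} reached $\nabla^n\omega\in L^{\frac4{n+2},r}_{\rm loc}$ for $r>\frac4{n+2}$.
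\item Up to the boundary, maximal regularity gives $\nabla^2u\in L^{5/4}$ \cite{GS}. Duff \cite{Du}, following Foias--Guillop\'e--Temam \cite{FGT}, proved $\nabla^ku\in L_t^{2/(2k-1)}L^2_x\cap L_t^{1/(k+1)}L_x^\infty$. This contains the integrability in the last row. In the first row it gives $\frac27$ for $k=4$, where we obtain $\frac45$.
\item On the boundary, Vasseur--Yang \cite{VY2,VY3} bounded a local average of $\omega$ in $L^{3/2,\infty}$. The second row concerns $\nabla u$ itself and all its derivatives.
\end{enumerate}

One ingredient of the proof is a strong form of Yang's theorem, which needs no smoothness of the boundary.

\begin{theorem}\label{int}
Let $\Omega$ be a domain whose boundary is uniformly Lipschitz at scale $r_0$, and put $r_*=\min\{\sqrt t,\delta(x),r_0\}$. For each classical solution of \eqref{ns} there is a Borel function $s:\Omega_T\to(0,\infty)$ with $|\nabla^n\omega|\le C_ns^{-n-2}$ for all $n\ge0$, such that for every $d$-dimensional family:
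\begin{enumerate}[\upshape(a)]
\item $\int_0^T\!\int_\Omega s^{-d-1}\ind{s<r_*}\,d\mu_t\,dt\le C\D$;
\item if $d\ge1$, then $\int_\Omega s^{1-d}\ind{s<r_*}\,d\mu_t\le C\D$ for every $t\in(0,T)$;
\item $\int_0^T\!\int_\Omega|\nabla^ku|^{\frac{d+1}{k+1}}\ind{|\nabla^ku|>C_kr_*^{-k-1}}\,d\mu_t\,dt\le C\D$ for every $k\ge1$.
\end{enumerate}
The constants depend only on the indices and the Lipschitz constant.
\end{theorem}

\subsection{The boundary layer and the range of exponents}

The following computation is only a heuristic. An eddy of size $\rho$ and speed $1/\rho$ next to the wall dissipates energy $\rho$ in time $\rho^2$. The half-space Green tensor (see \cite{KLLT}) suggests that at distance $r$ along the wall it drives a layer of thickness $\rho$ in which $|\nabla^ku|\sim\rho^{2-k}r^{-3}$. This layer contributes
\[
\rho^{2+d-\bar d-(k-2)q}\int_\rho^1r^{\bar d-1-3q}\,dr
\]
to the integral in Theorem \ref{main}(a). The exponents in \eqref{range} are the thresholds for this to be $O(\rho)$.

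We therefore expect \eqref{range} to be optimal apart from endpoints, \emph{but we do not prove this}. A counterexample would need unforced flows that produce isolated eddies at times $t\gg\rho^2$. We also do not treat weak solutions.

The proof follows the blow-up method of \cite{V}, with the variable scale of \cite{Y}. At the wall we replace $\e$-regularity by an approximation statement (Proposition \ref{key}). Roughly, if the dissipation is small within $R$ units of a boundary point, then near that point $u$ is within $R^{-3+\kappa}$ of a smooth field. Comparing these fields at consecutive scales bounds all derivatives. Splitting off a small smooth solution is in the spirit of Jia--\v Sver\'ak \cite{JS}.

In the interior we use the $L^p$ norm of $\nabla u$ with $p<2$ as pivot quantity, as proposed in \cite{VY1}. We combine Wolf's local pressure \cite{W}, an absorption argument as in Guevara--Phuc \cite{GP}, and Schoen's point selection, which was used for Navier--Stokes in \cite{DD}.

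Section \ref{s2} collects the linear estimates. Section \ref{s3} treats the interior and proves Theorem \ref{int}. Section \ref{s4} contains the blow-up at the boundary, and Section \ref{s5} proves Theorem \ref{main}.

\section{Preliminary}\label{s2}

Classical solutions have finite energy, belong to $L^2_tH_0^1$, and are smooth for $t>0$, up to the boundary if it is smooth. Velocity fields are extended by zero. We write $Q_r=(-r^2,0]\times B_r$ and $\div(f\otimes g)=f\cdot\nabla g+(\div f)g$. We fix $\chi\in C_c^\infty(B_2)$ with $\mathbf 1_{B_1}\le\chi\le1$ and put $\chi_L=\chi(\cdot/L)$. Sums over lengths are dyadic.

Except in Section \ref{s3}, $\Omega$ is bounded and smooth, and $U$ is one of its dilates
\[
U=\rho^{-1}(\Omega-x_0),\qquad x_0\in\partial\Omega,\quad 0<\rho\le1 .
\]
In $U$, the letter $\delta$ denotes the distance to $\partial U$, and $\|\cdot\|_m$ is the norm of $L^m(U)$. \emph{Constants never depend on $x_0$ or $\rho$.} Let $\PP$ be the Helmholtz projection, $A$ the Stokes operator, and
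\[
S(t)=e^{-tA}\PP,\qquad t\in\Sigma=\{0<|t|<1,\ |\arg t|<\pi/8\}.
\]
For a tensor $F\in L^m$, $\PP\div F$ is defined by duality.

The next lemma lists known facts. Parts (a), (b), (d) are invariant under dilation, and in (c) dilation only flattens the boundary.

\begin{lemma}\label{known}
Let $1<m<\infty$.
\begin{enumerate}[\upshape(a)]
\item \cite{FS} Let $|\arg\lambda|\le3\pi/4$. If $\phi\in W^{2,m}\cap W_0^{1,m}(U)$ solves $\lambda\phi-\Delta\phi+\nabla\pi=f$, $\div\phi=g$, then
\[
\|\lambda\phi\|_m+\|\nabla^2\phi\|_m+\|\nabla\pi\|_m\lesssim\|f\|_m+\|\nabla g\|_m+\|\lambda g\|_{-1,m},
\]
where $\|g\|_{-1,m}=\sup\{|\int g\zeta|:\|\nabla\zeta\|_{m'}\le1\}$.
\item \cite{G,GS} $A$ has maximal $L^r_tL^m_x$ regularity for $1<r<\infty$, and $\|A^{1/2}\phi\|_m\approx\|\nabla\phi\|_m$. For $t\in\Sigma$, $m\le r<\infty$ and $j=0,1$,
\[
\|\nabla^jS(t)f\|_r\lesssim|t|^{-\frac j2-\frac32(\frac1m-\frac1r)}\|f\|_m,\qquad\|\nabla^2S(t)f\|_m\lesssim|t|^{-1}\|f\|_m .
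\]
\item \cite[Ch.~IV]{Ga}, \cite{GM} Let $B\Subset B'$ be concentric balls of fixed radii. If $-\Delta\phi+\nabla\pi=f$, $\div\phi=0$ in $U\cap B'$ and $\phi=0$ on $\partial U\cap B'$, then for $j\ge0$,
\[
\|\phi\|_{W^{j+2,m}(U\cap B)}\lesssim\|f\|_{W^{j,m}(U\cap B')}+\|\phi\|_{W^{1,m}(U\cap B')}.
\]
If $f=-\lambda\phi$ with $|\lambda|=1$, then $\|\phi\|_{C^1(U\cap B)}\lesssim\|\phi\|_{L^2(U\cap B')}$.
\item \cite{Kr} The Neumann function of the Laplacian in $U$ satisfies $|\nabla_y^j\nabla_{y'}\mathcal N(y,y')|\lesssim|y-y'|^{-2-j}$.
\end{enumerate}
\end{lemma}

Integration by parts gives, for vector fields $\phi$ with $\div\phi=0$ and scalars $\zeta$,
\begin{equation}\label{ibp}
\int_U\Delta\phi\cdot\nabla\zeta=-\int_{\partial U}(n\times\curl\phi)\cdot\nabla\zeta\,dS .
\end{equation}

We need an off-diagonal bound that separates the bulk from the wall layer. Half-space versions are in \cite{KLLT}. Step 1 below is a reverse H\"older argument in the manner of Shen \cite{Sh}.

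\begin{lemma}\label{off}
Let $2<\beta<3$, $t\in\Sigma$ and $h=|t|^{1/2}$. If $x\in\overline U$ and $F$ vanishes in $B_4(x)$, then
\begin{gather*}
|S(t)\div F(x)|+h|\nabla S(t)\div F(x)|\lesssim\int_UK_h(x,y)|F(y)|\,dy,\\
K_h(x,y)=|x-y|^{-4}+|x-y|^{-\beta}h^{\beta-2}(h+\delta(y))^{-2}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $|\lambda|=1$, $|\arg\lambda|\le3\pi/4$, and $f\in C_c^\infty(U\cap B_1(x))$ with $\|f\|_2\le1$. Let $(\phi,\pi)$ solve the system in Lemma \ref{known}(a) with $g=0$. Put $J=|\phi|+|\nabla\phi|+|\nabla^2\phi|+|\nabla\pi|$, so that $\|J\|_m\lesssim1$ for $1<m\le2$. Write $r=|x-y|$.

\step{Step 1: decay of $\phi$.} Suppose $r\ge\frac32$, and let $L$ be a small fixed multiple of $r$. Between $U\cap B_{2L}(y)$ and $U\cap B_{CL}(y)$ there is a domain $V$ on which the Sobolev--Poincar\'e inequalities hold with scale-invariant constants. Let $\pi_V$ be the mean of $\pi$ on $V$, and $\eta=\chi_L(\cdot-y)$. The pair $(\eta\phi,\eta(\pi-\pi_V))$ solves the same system with data
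\[
\tilde f=(\pi-\pi_V)\nabla\eta-2\nabla\eta\cdot\nabla\phi-\phi\Delta\eta,\qquad g=\phi\cdot\nabla\eta .
\]
If $0\le\frac1{m_0}-\frac1m\le\frac13$, Sobolev--Poincar\'e bounds $\|\tilde f\|_m+\|\nabla g\|_m$ by $CL^{3/m-3/m_0}\|J\|_{L^{m_0}(V)}$. Since $\int g=0$, applying it to the test function gives the same bound for $\|g\|_{-1,m}$. Hence
\[
\|J\|_{L^m(U\cap B_L(y))}\lesssim L^{\frac3m-\frac3{m_0}}\|J\|_{L^{m_0}(U\cap B_{CL}(y))}.
\]
Three applications lead from an exponent close to $1$ to a large one. Sobolev embedding then gives $|\phi(y)|+|\nabla\phi(y)|\lesssim r^{-\beta}$. As $\beta>2$ and $\|\phi\|_{H^2}\lesssim1$, we also get $\|\nabla\phi\|_{L^1(\partial U)}\lesssim1$.

\step{Step 2: decay away from the wall.} By \eqref{ibp}, up to a constant,
\[
\pi(y)=\int_Uf\cdot\nabla_{y'}\mathcal N(y,y')\,dy'-\int_{\partial U}(n\times\curl\phi)\cdot\nabla_{y'}\mathcal N(y,y')\,dS(y').
\]
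Split the last integral at $|y'-y|=r/4$. Step 1 and Lemma \ref{known}(d) give
\[
|\nabla^2\pi(y)|\lesssim r^{-4}+r^{-\beta}\delta(y)^{-2}\qquad(r\ge2).
\]
Let $r\ge4$, $\delta(y)\ge1$ and $\ell=\frac12\min\{\delta(y),r\}$. In $B_\ell(y)$ the pressure is harmonic. So $z=\nabla\phi+\lambda^{-1}\nabla^2\pi$ solves $(\lambda-\Delta)z=0$ there, and $|z|\lesssim r^{-\beta}$. Therefore $|z(y)|\lesssim e^{-c\ell}r^{-\beta}$. Using Step 1 when $\delta(y)<1$, we conclude that $|\nabla\phi(y)|\lesssim K_1(x,y)$ for $r\ge4$.

\step{Step 3: duality.} Let $\psi=(\lambda+A)^{-1}\PP\div F$. Then $\int\psi\cdot f=-\int F:\nabla\phi$, so $\|\psi\|_{L^2(U\cap B_1(x))}\lesssim\int K_1|F|$. By Lemma \ref{known}(c), $|\psi(x)|+|\nabla\psi(x)|$ has the same bound. For $|\lambda|=h_1^{-2}\ge1$, dilation turns this into
\[
|\psi(x)|+h_1|\nabla\psi(x)|\lesssim|\lambda|^{-1}\int K_{h_1}|F| .
\]
Write $S(t)=\frac1{2\pi i}\int e^{\lambda t}(\lambda+A)^{-1}\PP\,d\lambda$ along the boundary of $\{|\arg\lambda|<3\pi/4,\ |\lambda|>1/|t|\}$. On this contour $K_{h_1}\le|\lambda t|K_h$ and $|e^{\lambda t}|\lesssim e^{-c|\lambda t|}$. The lemma follows.
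\end{proof}

\section{Blow-up and trace estimate: interior case}\label{s3}

Put $p_0=\frac{15}8$, so that $W^{1,p_0}\subset L^5$, and $\|u\|_*=\|u\|_{L^{p_0}_tW^{1,p_0}_x(Q_1)}$. As in \cite{V,Y}, we blow up along an averaged flow. For $z=(t,x)$ and $r>0$, let $X$ solve $\dot X(t')=\fint_{B_r(X(t'))}u(t')$ with $X(t)=x$. This flow preserves Lebesgue measure. Define
\[
u^{z,r}(t',y)=r\big[u(t+r^2t',X(t+r^2t')+ry)-\dot X(t+r^2t')\big].
\]
If the balls $\overline B_r(X)$ stay in $\Omega$, this is a smooth solution in $Q_1$. It has mean zero on $B_1$, so $\|u^{z,r}\|_*\lesssim\|\nabla u^{z,r}\|_{L^{p_0}(Q_1)}$. Moreover $(u^{z,r})^{0,\theta}=u^{z,\theta r}$.

\subsection{$\e$-regularity below the energy exponent}

\begin{lemma}\label{eps}
There is $\e_0>0$ such that every smooth solution of the Navier--Stokes equation on $\overline Q_1$ with $\|u\|_*\le\e_0$ satisfies $|\nabla^n\omega|\le C_n$ on $Q_{1/8}$ for all $n\ge0$.
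\end{lemma}

\begin{proof}
Let $\e=\|u\|_*\le1$ and $\nu(t)=\|u(t)\|_{W^{1,p_0}(B_1)}$.

\step{Step 1: energy.} For $\frac34\le r\le1$, let $\mathsf Eg=\nabla h$, where $-\Delta W+\nabla h=g$ and $\div W=0$ in $B_r$, with $W=0$ on $\partial B_r$. The projection $\mathsf E$ fixes gradients. It is bounded on $W^{j,m}(B_r)$ for $j\ge-1$ and $1<m<\infty$ (see \cite{W,Ga}). Put $H=\mathsf Eu$, $v=u-H$ and $G=u\otimes v+v\otimes H$. Then $H$ is the gradient of a harmonic function, so $\div(H\otimes H)$ is a gradient. Applying $1-\mathsf E$ to the equation gives
\[
\partial_tv-\Delta v+u\cdot\nabla v+v\cdot\nabla H+\nabla\pi=0,\qquad\nabla\pi=\mathsf E(\Delta v-\div G).
\]
Define the finite, nondecreasing quantity
\[
M(r)=\sup_{-r^2<t\le0}\ \inf_h\|u(t)-\nabla h\|^2_{L^2(B_r)}.
\]
On $B_r$, for $t>-r^2$, we have $\|v\|_2^2\lesssim M(r)$ and $\|v\|_{W^{1,p_0}}+\|H\|_{W^{1,p_0}}\lesssim\nu$. Hence
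\[
\|v\|_{5/2}\lesssim M(r)^{1/3}\nu^{1/3},\qquad\|\pi\|_{5/3}\lesssim\nu+\nu\|v\|_{5/2}.
\]
Test the equation with $\psi^2v$, where $\psi$ is a cutoff between $Q_{r'}$ and $Q_r$. On its support $|\nabla H|\lesssim(r-r')^{-C}\nu$. Up to a factor $C(r-r')^{-C}$, each term on the right of the energy identity is at most $\nu\|v\|_{5/2}+\nu\|v\|_{5/2}^2$. Since $\frac53\le p_0$,
\begin{align*}
\|v\|^2_{L^\infty_tL^2_x(Q_{r'})}+\|\nabla v\|^2_{L^2(Q_{r'})}&\le C(r-r')^{-C}\big(M(r)^{\frac13}\e^{\frac43}+M(r)^{\frac23}\e^{\frac53}\big)\\
&\le\tfrac12M(r)+C(r-r')^{-C}\e^2 .
\end{align*}
The left side dominates $M(r')$, so the standard iteration lemma gives $M(\frac78)\lesssim\e^2$. Now take $r=\frac78$ and $r'=\frac34$. On $Q_{3/4}$, the norms of $v$ in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$ and of $H$ in $L^{p_0}_tL^\infty_x$ are $O(\e)$. Thus
\[
\|\omega\|_{L^2(Q_{3/4})}\lesssim\e,\qquad\|G\|_{L^{5/3}(Q_{3/4})}\lesssim\e^2 .
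\]

\step{Step 2: decay.} We have $(\partial_t-\Delta)\omega=-\curl\div G$. Let $\omega_2$ solve this equation in the whole space, starting from zero, with $G$ replaced by $G\mathbf 1_{Q_{3/4}}$. The parabolic Calder\'on--Zygmund estimate gives $\|\omega_2\|_{L^{5/3}}\lesssim\e^2$. The difference $\omega_1=\omega-\omega_2$ is caloric in $Q_{3/4}$, so it is $O(\e)$ in $Q_{5/8}$, with all derivatives. In $Q_{5/8}$ we then have $\|\omega_2\|_{L^2}\lesssim\e$, and by interpolation $\|\omega_2\|_{L^{p_0}}\lesssim\e^{4/3}$. From $-\Delta u=\curl\omega$ it follows that in $Q_{1/2}$,
\[
\nabla u=g_1+g_2,\qquad\|g_1\|_{L^{p_0}_tL^\infty_x}\lesssim\e,\quad\|g_2\|_{L^{p_0}}\lesssim\e^{4/3}.
\]
The averaged flow at scale $r$ has speed at most $Cr^{-3/5}\nu(t)$. In time $r^2$ it therefore moves by at most $Cr^{1/3}\e$. For $z\in\overline Q_{1/4}$ and small $\theta,\e$, the cylinder defining $u^{z,\theta}$ thus lies in $Q_{1/2}$, and
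\[
\|u^{z,\theta}\|_*\le C\theta^{14/15}\e+C_\theta\e^{4/3}.
\]
Fix $\theta$ and then $\e_0$ so that the right side is at most $\e/2$. Iterating, we get $\|u^{z,\theta^j}\|_*\le2^{-j}$ for $j\ge1$. Also, for $r=\theta^j$, the cylinder defining $u^{z,r}$ is within $2r^{1/3}$ of $z$ in space and in time.

\step{Step 3: point selection.} Fix $n$. On $\overline Q_{1/4}$ let
\[
\Lambda=\max_{i\le n}|\nabla^i\omega|^{\frac1{i+2}},\qquad b(t,x)=\min\{\tfrac14-|x|,\tfrac1{16}+t\}.
\]
It suffices to bound the maximum $\mathsf M$ of $b^3\Lambda$. Suppose that $\mathsf M$ is large and is attained at $z$. Choose $r=\theta^j$ with $\theta<r\Lambda(z)\le1$. Then $j$ is large, and $2r^{1/3}\le2\mathsf M^{-1/3}b(z)\le b(z)/2$. So $\Lambda\le8\Lambda(z)$ on the cylinder. Renaming $u^{z,r}$ as $u$, we have
\begin{equation}\label{pick}
\Lambda\le8\ \text{ on }Q_1,\qquad\Lambda(0,0)>\theta,\qquad\|u\|_*\le2^{-j}.
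\end{equation}
Elliptic estimates give $\|u(t)\|_{W^{n+1,6}(B_{3/4})}\le g(t)$ with $\|g\|_{L^{p_0}}\le C_n$. For $i\le n$, the field $\xi=\nabla^i\omega$ is bounded and solves
\[
(\partial_t+u\cdot\nabla-\Delta)\xi=f,\qquad\|f(t)\|_{L^6(B_{3/4})}\le C_ng(t).
\]
Let $Y$ be the particle path through $(0,0)$. It stays in $B_{1/4}$ for a short time depending only on $n$, and $|u(t,x)-\dot Y(t)|\lesssim g(t)|x-Y(t)|^{1/2}$. Let $\Psi$ be the backward heat kernel with pole $(0,0)$, cut off smoothly at a small parabolic scale $\sqrt\eta$. Testing with $\Psi(t,x-Y(t))$ gives
\[
\xi(0,0)=\iint f\Psi+\xi\,(u-\dot Y)\cdot\nabla\Psi+\xi\,(\partial_t+\Delta)\Psi .
\]
The first two terms are at most $C_n\int_{-\eta}^0g(t)|t|^{-1/4}dt\le C_n\eta^{13/60}$. In the third, $(\partial_t+\Delta)\Psi$ is smooth, so integration by parts bounds it by $C_{n,\eta}2^{-j}$. Taking $\eta$ small and then $j$ large contradicts \eqref{pick}. Hence $\mathsf M\le C_n$.
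\end{proof}

\subsection{Trace estimate}

\begin{proof}[Proof of Theorem \ref{int}]
For $r^2<t$, call $x\in\R^3$ \emph{$r$-good at time $t$} if
\[
\|\nabla u^{(t,x),r}\|_{L^{p_0}((-1,0)\times B_4)}<\e_1,
\]
where $\e_1$ is small. Let $Z_r(t)$ be the set of the remaining points.

Suppose $x$ is $r$-good and $2r\le r_*(t,x)$. Then the path $X$ keeps distance more than $r$ from $\partial\Omega$, by an argument like that of \cite[Section 5]{Y}. Indeed, while $\delta(X)\le2r$, the field $u$ vanishes on a fixed fraction of $B_{4r}(X)$, and Poincar\'e's inequality gives $|\dot X|\lesssim r\fint_{B_{4r}(X)}|\nabla u|$. So $X$ travels at most $C\e_1r<r$ in that region. Lemma \ref{eps} now gives $|\nabla^n\omega(t)|\le C_nr^{-n-2}$ on $B_{r/8}(x)$.

Let $\hat s(t,x)$ be the largest dyadic $r\le r_*(t,x)/4$ such that $B_{r/16}(x)$ contains an $r$-good point. It exists because $u$ is smooth. Put $s=8\hat s$. Then $|\nabla^n\omega(t)|\le C_ns(t,x)^{-n-2}$ on $B_{\hat s/16}(x)$.

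Let $g_r=|\nabla u|\ind{|\nabla u|>cr^{-2}}$, where $c$ is a small multiple of $\e_1$. Summing a geometric series gives
\begin{equation}\label{geo}
\sum_rr^{2m-4}g_r^m\lesssim|\nabla u|^2\qquad(m<2).
\end{equation}
By Chebyshev's inequality and the preservation of measure,
\[
|Z_r(t)|\lesssim r^{2p_0-2}\int_{t-r^2}^t\!\int g_r^{p_0}.
\]
If $s(t,x)<r_*(t,x)$ and $r=2\hat s(t,x)$, maximality of $\hat s$ gives $B_{r/16}(x)\subset Z_r(t)$. By Fubini's theorem,
\[
\mu_t\{s<r_*,\ 2\hat s=r\}\lesssim r^{d-3}|Z_r(t)|\lesssim r^{d+2p_0-5}\int_{t-r^2}^t\!\int g_r^{p_0}.
\]
Multiply by $r^{1-d}$, sum, and use \eqref{geo} to get (b). Multiply instead by $r^{-d-1}$ and integrate in $t$ to get (a).

For (c), let $q=\frac{d+1}{k+1}$. The case $q=2$ means $k=1$, $d=3$, and is trivial. Otherwise $m=\max\{q,1\}<2$. With $r=\hat s(t,x)$, the equation $-\Delta\nabla u=\nabla\curl\omega$ gives
\[
|\nabla^ku(t,x)|\lesssim r^{-k-1}(1+a_r),\qquad a_r=r^2\fint_{B_r(x)}g_r(t).
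\]
Where $|\nabla^ku|>C_kr_*^{-k-1}$ with $C_k$ large, either $s<r_*$ or $a_r>1$. There we have
\[
|\nabla^ku|^q\lesssim s^{-d-1}\ind{s<r_*}+\sum_rr^{-d-1}a_r^m .
\]
Since $\int a_r^m\,d\mu_t\lesssim r^{2m+d-3}\int g_r^m$, part (c) follows from (a) and \eqref{geo}.
\end{proof}

\section{Blow-up and approximation: boundary case}\label{s4}

Fix $0<\kappa\le\frac1{10}$ and define
\[
\beta=3-\kappa,\qquad\frac3p=\frac32+\frac\kappa2,\qquad\frac1m=\frac1p+\frac1{p^*}=\frac23+\frac\kappa3 .
\]
Constants may depend on $\kappa$. Recall that $0\in\partial U$, so a fixed fraction of each ball $B_L$ lies outside $U$. For $f,g$ vanishing outside $U$ and $L\ge1$, the Sobolev--Poincar\'e and Hardy inequalities give
\begin{gather}
\|f\|_{L^r(B_L)}\lesssim L^{\frac3r-\frac12-\frac\kappa2}\|\nabla f\|_{L^p(B_L)}\qquad(1\le r\le p^*),\label{P}\\
\|f/\delta\|_{L^p(B_L)}+\|\delta^{\frac\kappa2-1}f\|_{L^2(B_L)}\lesssim\|\nabla f\|_{L^p(B_{2L})},\label{H}\\
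\|\div(\chi_Lf\otimes g)\|_m\lesssim\|\nabla f\|_{L^p(B_{2L})}\|\nabla g\|_{L^p(B_{2L})}.\label{prod}
\end{gather}
The second term in \eqref{H} is obtained by interpolating the first with the $L^{p^*}$ norm. For $h\le1$ we also have
\begin{equation}\label{K}
K_h(x,y)\le|x-y|^{-4}+|x-y|^{-\beta}\delta(y)^{\kappa-2}.
\end{equation}

\begin{proposition}\label{key}
There is $R_0=R_0(\Omega,\kappa)$ with the following property. Let $t_1\in[\frac14,\frac12]$, let $u$ be a smooth solution of \eqref{ns} on $[0,t_1]\times\overline U$, and put $a=u(0)$. Suppose $R\ge R_0$ and
\begin{gather}
\|\nabla a\|_{L^p(B_L)}+\|\nabla u\|_{L^2(0,t_1;L^p(B_L))}\le M_L:=R^{-\kappa}(L/R)^{9/8}\quad\text{for all }L\ge R,\label{H1}\\
\int_{|y|>R}|a|^2|y|^{-4}\,dy\le R^{-7/4}.\label{H2}
\end{gather}
Then there is a field $V$ such that, for all $N$,
\[
\|V\|_{C^N(\overline U\cap B_2)}\le C_N,\qquad\|u(t_1)-V\|_{L^2(U\cap B_2)}\le CR^{-\beta}.
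\]
If $U\subset B_R$, then $V=u(t_1)$.
\end{proposition}

\begin{proof}
Put $\e=R^{-\kappa}$ and $\B[F](t)=-\int_0^tS(t-t')\div F(t')\,dt'$. For $t\in\Sigma$ the integral is taken along a segment. Duhamel's formula reads
\begin{equation}\label{duh}
u=a+\B[u\otimes u-\nabla a].
\end{equation}

\step{Step 1: the linear term.} We claim that
\begin{equation}\label{lin}
\|\B[\nabla a](t)\|_{W^{1,p}(B_L)}\lesssim M_L\qquad(t\in\Sigma,\ L\ge R).
\end{equation}
For $F=\chi_{2L}\nabla a$ we have $\B[F]=-A^{-1/2}(1-e^{-tA})A^{-1/2}\PP\div F$. Lemma \ref{known}(b) and duality give $\|\B[F]\|_{W^{1,p}}\lesssim\|F\|_p\lesssim M_L$.

For the remainder use Lemma \ref{off}. We have $\|(h+\delta)^{-2}\|_{L^{p'}(U\cap B_\ell)}\lesssim\ell^{2/p'}h^{-2+1/p'}$ and $\frac1{p'}=\frac12-\frac\kappa6$. So for $x\in B_L$,
\[
\int K_h(1-\chi_{2L})|\nabla a|\lesssim\sum_{\ell\ge L}\big(\ell^{-4+\frac3{p'}}+\ell^{-\beta+\frac2{p'}}h^{\beta-4+\frac1{p'}}\big)M_\ell\lesssim h^{-\frac23}L^{\kappa-2}M_L .
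\]
The claim follows, since $h^{-5/3}=|t|^{-5/6}$ is integrable and $\frac3p+\kappa-2<0$.

\step{Step 2: the smooth field.} We freeze the nonlinearity far from the origin and solve
\begin{equation}\label{v}
v=a+\B[\chi_Rv\otimes v+(1-\chi_R)a\otimes a-\nabla a].
\end{equation}
We work in the space of bounded holomorphic maps $v:\Sigma\to W^{1,p}(B_{4R})$ that vanish outside $U$, with norm $\sup_t\|\nabla v(t)\|_{L^p(B_{4R})}$. By Lemma \ref{known}(b),
\begin{equation}\label{sm}
\|\nabla S(t)f\|_p\lesssim|t|^{-\frac3{2p}}\|f\|_m,\qquad\tfrac3{2p}<1 .
\end{equation}
With \eqref{prod}, this shows that $(f,g)\mapsto\B[\chi_Rf\otimes g]$ is bounded uniformly in $R$. It also shows that $\B[(\chi_{8R}-\chi_R)a\otimes a]$ has norm $O(\e^2)$. For $x\in B_{4R}$, by \eqref{K}, \eqref{H} and the hypotheses,
\begin{equation}\label{fara}
\int K_h(1-\chi_{8R})|a|^2\lesssim R^{-7/4}+\sum_{L\ge R}L^{-\beta}M_L^2\lesssim R^{-7/4}.
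\end{equation}
So $\B[(1-\chi_{8R})a\otimes a]$ has norm $O(R^{3/p-7/4})=O(\e)$. By \eqref{lin}, the remaining terms are $O(\e)$ as well. For large $R$, the contraction principle gives a solution with
\[
\sup_{t\in\Sigma}\|\nabla v(t)\|_{L^p(B_{4R})}\lesssim\e .
\]
Formula \eqref{v} then defines $v$ on all of $U$.

In $U\cap B_R$ the field $v$ solves $-\Delta v+\nabla\pi=-\partial_tv-v\cdot\nabla v$, $\div v=0$. If $v$ is bounded in some norm on a complex neighborhood of $[\frac14,\frac12]$, then by Cauchy's estimate so is $\partial_tv$ on a smaller one. Repeated use of Lemma \ref{known}(c) on shrinking balls therefore bounds $v$ successively in $W^{2,m},H^2,H^3,\dots$ Thus $V=v(t_1)$ has the required $C^N$ bounds.

For $0\le t\le t_1$, the difference $w=u-v$ equals $\B[F]$, where
\[
F=(u\otimes u-a\otimes a)-\chi_R(v\otimes v-a\otimes a).
\]
In $B_R$ we have $F=u\otimes w+w\otimes v$. If $U\subset B_R$, then \eqref{prod}, \eqref{sm} and the singular Gronwall lemma give $w=0$. It remains to estimate $w$ in general.

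\step{Step 3: the far field.} Let $\Pi=\int_0^{t_1}\!\int_{|y|>R}|u|^2|y|^{-4}$, which is finite. For $L\ge R$, split $u\otimes u$ in \eqref{duh} by the cutoff $\chi_{2L}$. By \eqref{prod} the near part contributes $O(M_L^2)$ in $L^m$. By \eqref{K} and \eqref{H} the far part contributes $O(\Pi+L^{-\beta}M_L^2)$ in $L^\infty(B_L)$. With \eqref{lin} and H\"older's inequality,
\[
\sup_t\|u(t)-a\|_{L^{4/3}(B_L)}\lesssim L^{3/4}M_L+L^{1/4}M_L^2+L^{9/4}\Pi .
\]
By \eqref{P}, $u$ and $a$ are $O(L^{1/4}M_L)$ in $L^2_tL^4(B_L)$. Hence
\begin{equation}\label{L1}
\int_0^{t_1}\!\!\int_{B_L}|u\otimes u-a\otimes a|\lesssim LM_L^2+L^{1/2}M_L^3+L^{5/2}M_L\Pi .
\end{equation}
Multiply by $L^{-4}$ and sum over $L\ge R$. The series converge because $3\cdot\frac98<\frac72$. We obtain
\[
I:=\int_0^{t_1}\!\!\int_{|y|>R}|u\otimes u-a\otimes a|\,|y|^{-4}\lesssim R^{-3}+R^{-3/2}\Pi .
\]
By \eqref{H2}, $\Pi\lesssim R^{-7/4}+I$. For large $R$ it follows that $\Pi\lesssim R^{-7/4}$ and $I\lesssim R^{-3}$. In particular \eqref{L1} is $O(R)$ for $L=R$.

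The same splitting applied to \eqref{v}, with \eqref{fara}, gives $\|v(t)-a\|_{L^{4/3}(B_{2R})}\lesssim R^{3/4}$. Thus $\int\chi_R|v\otimes v-a\otimes a|\lesssim R$. Finally, \eqref{H} gives $\int_0^{t_1}\!\int_{B_L}|F|\delta^{\kappa-2}\lesssim M_L^2$ for $L\ge R$. Altogether, for each fixed $c>0$,
\begin{equation}\label{far}
\int_0^{t_1}\!\!\int_{|y|>cR}\big(|y|^{-4}+|y|^{-\beta}\delta^{\kappa-2}\big)|F|\le C_cR^{-\beta}.
\end{equation}

\step{Step 4: decomposition.} Put $L_j=16^{-j}R$. We use only $j\le6/\kappa+2$, so constants may depend on $j$, and $L_j$ is large if $R_0$ is. Write $w=w_j+z_j$, where $w_0=w$, $z_0=0$, and
\[
w_j=\B[\chi_{L_j}F],\qquad z_j=\B[(1-\chi_{L_j})F]\qquad(j\ge1).
\]
Lemma \ref{off}, \eqref{K} and \eqref{far} give $|z_j|\lesssim R^{-\beta}$ in $B_{L_j/2}$. In $U\cap B_{L_j}$, the field $\curl z_j$ is caloric with zero initial value, and $-\Delta z_j=\curl\curl z_j$. Interior estimates on the balls $B_{\delta(x)}(x)$ therefore give
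\begin{equation}\label{z}
|z_j|+\delta|\nabla z_j|\lesssim R^{-\beta}\qquad\text{in }[0,t_1]\times(U\cap B_{L_j/4}).
\end{equation}
Define
\[
Y_j=\|\nabla w_j\|_{L^2_tL^p(B_{L_j/8})}+R^{-\beta},
\]
so that $Y_0\lesssim1$. Fix $j$, and write $\tilde w=w_{j+1}$ and $\tilde z=z_{j+1}$. Then
\[
\partial_t\tilde w-\Delta\tilde w+\nabla\pi=f:=-\div\big(\chi_{L_{j+1}}(u\otimes w+w\otimes v)\big),\qquad\tilde w(0)=0 .
\]
The force lies in $L^\infty_tL^m$, so maximal regularity justifies the computations below. It is supported in $B_{L_j/8}$. Insert $w=w_j+z_j$ in $f$. By \eqref{prod}, the terms containing $w_j$ are $O(\e Y_j)$ in $L^1_tL^m$. By \eqref{z}, \eqref{H} and \eqref{P}, those containing $z_j$ are $O(\e R^{-\beta})$ in $L^2_tL^p$. Hence
\[
\|f\|_{L^1_tL^{4/3}}\lesssim R^{3/4}\e Y_j .
\]
Since $\|S(t)\|_{L^{4/3}\to L^2}\lesssim t^{-3/8}$, the norm $\|\tilde w\|_{L^2_tL^2}$ has the same bound.

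Write $\pi=\pi_1+\pi_2$, with zero means, $\nabla\pi_1=(1-\PP)f$ and $\nabla\pi_2=(1-\PP)\Delta\tilde w$. Then $\|\pi_1\|_{12/5}\lesssim\|f\|_{4/3}$. For $g\in L^2$ of mean zero, the Neumann solution of $-\Delta\zeta=g$ satisfies the scale-invariant bound $\|\nabla\zeta\|_{L^4(\partial U)}\lesssim\|g\|_2$. So \eqref{ibp} gives $\|\pi_2\|_2\lesssim\|\nabla\tilde w\|_{L^{4/3}(\partial U)}$. By the trace inequality and Lemma \ref{known}(b),
\[
\|\nabla S(t)f\|_{L^{4/3}(\partial U)}\lesssim\|\nabla S(t)f\|_{4/3}^{1/4}\|\nabla S(t)f\|_{W^{1,4/3}}^{3/4}\lesssim t^{-7/8}\|f\|_{4/3}.
\]
This is integrable in time. Consequently
\[
\|\pi\|_{L^1_tL^2(U\cap B_R)}\lesssim R^{1/4}\|f\|_{L^1_tL^{4/3}}\lesssim R\e Y_j .
\]

\step{Step 5: local energy.} Let $\psi=\chi_{L_{j+1}/8}$ and
\[
\mathcal E=\|\psi\tilde w\|_{L^\infty_tL^2}+\|\nabla(\psi\tilde w)\|_{L^2_tL^2}.
\]
On the support of $\psi$ we have $f=-u\cdot\nabla\tilde w-u\cdot\nabla\tilde z-w\cdot\nabla v$. Testing with $\psi^2\tilde w$ gives
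\begin{align*}
\frac12\frac d{dt}\|\psi\tilde w\|_2^2+\|\nabla(\psi\tilde w)\|_2^2={}&\int|\tilde w|^2|\nabla\psi|^2+2\int\pi\psi\,\tilde w\cdot\nabla\psi+\int|\tilde w|^2\psi\,u\cdot\nabla\psi\\
&-\int(u\cdot\nabla\tilde z+w\cdot\nabla v)\cdot\psi^2\tilde w .
\end{align*}
Integrate in time and use $|\nabla\psi|\lesssim R^{-1}$. By Step 4, the first term is $O(\e^2Y_j^2)$ and the second is $O(\e Y_j\mathcal E)$.

On the support of $\psi$, \eqref{P} and \eqref{z} show that $\tilde w=w_j+z_j-\tilde z$ is $O(R^{3/4}Y_j)$ in $L^2_tL^4$, while $u$ is $O(R^{1/4}\e)$ in $L^2_tL^4$. So the third term is $O(\e Y_j\mathcal E)$.

On the same set, $u\cdot\nabla\tilde z+z_j\cdot\nabla v$ is $O(\e Y_j)$ in $L^2_tL^p$, and $w_j\cdot\nabla v$ is $O(\e Y_j)$ in $L^2_tL^m$. Since $p',m'\in[2,6]$, the last term is also $O(\e Y_j\mathcal E)$.

Therefore $\mathcal E\lesssim\e Y_j$. By H\"older's inequality,
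\[
Y_{j+1}\lesssim R^{\kappa/2}\mathcal E+R^{-\beta}\lesssim R^{-\kappa/2}Y_j+R^{-\beta}.
\]
For $j=\lceil6/\kappa\rceil$ we reach $Y_j\lesssim R^{-\beta}$, and then $\mathcal E\lesssim R^{-\beta}$. With \eqref{z}, this gives $\|w(t_1)\|_{L^2(B_2)}\lesssim R^{-\beta}$.
\end{proof}

\section{Trace up to the boundary}\label{s5}

We return to $\Omega$. Fix $\kappa\le\frac1{10}$, with $d+2\kappa<2$ if $d<2$, and put $\gamma=\bar d+4\kappa$. For $x\in\overline\Omega$, let $x_0$ be a nearest boundary point, chosen in a Borel way. For dyadic $\rho\le\tau(t)$, let $J_\rho=(t-\frac12\rho^2,t-\frac14\rho^2)$ and define the pivot quantities
\begin{align*}
E_\rho(t,x)&=\frac1\rho\int_{t-\rho^2}^t\int_\Omega|\nabla u|^2W_\rho\,dy\,dt',\qquad W_\rho=\min\Big\{1,\frac{\delta(y)}\rho\Big\}^{\frac\kappa6}\Big(1+\frac{|y-x_0|}\rho\Big)^{-\bar d-\kappa},\\
G_\rho(t,x)&=\Big(\fint_{J_\rho}\Pi_\rho^{1/2}\,dt'\Big)^2,\qquad\Pi_\rho(t')=\rho^3\int_\Omega\frac{|u(t',y)|^2}{(\rho+|y-x_0|)^4}\,dy .
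\end{align*}
When $d<2$ we set $G_\rho=0$ instead. Both quantities are invariant under the Navier--Stokes scaling. Finally, let
\[
\varphi_\rho=\min\big\{1,\ E_\rho^{1/\gamma}+G_\rho^{4/7}\big\}.
\]

\subsection{Summation over scales and pointwise estimate}

\begin{lemma}\label{pack}
For every $d$-dimensional family,
\begin{align}
\int_0^T\sum_{\rho\le\tau(t)}\rho^{-d-1}\int_{\{\delta\le\rho\}}\varphi_\rho^\gamma\,d\mu_t\,dt&\lesssim\D,\label{pa}\\
\sup_t\sum_{\rho\le\tau(t)}\rho^{1-d}\int_{\{\delta\le\rho\}}\varphi_\rho^\gamma\,d\mu_t&\lesssim\D .\label{pb}
\end{align}
\end{lemma}

\begin{proof}
We have $\varphi_\rho^\gamma\lesssim E_\rho+\min\{1,G_\rho\}^{8/7}$.

For $L\ge1$, the set $\{\delta\le\rho\}\cap B_{L\rho}(y)$ is covered by $CL^2$ balls of radius $\rho$. Its $\mu_t$-measure is therefore $O(\rho^dL^{\bar d})$, and it is empty if $(L+1)\rho<\delta(y)$. Hence
\[
\int_{\{\delta\le\rho\}}W_\rho\,d\mu_t(x)\lesssim\rho^d\min\Big\{\frac{\delta(y)}\rho,\frac\rho{\delta(y)}\Big\}^{\kappa/6}.
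\]
The last factor is summable over $\rho$, uniformly in $y$. By Fubini's theorem, the contribution of $E_\rho$ to both estimates is $O(\D)$.

Now let $d\ge2$. For $x'\in\partial\Omega$ put $\Pi(t,x')=\int|u(t,y)|^2|x'-y|^{-4}dy$. Hardy's inequality gives
\[
\int_0^T\!\!\int_{\partial\Omega}\Pi\,dS\,dt\lesssim\int_0^T\!\!\int_\Omega|u|^2\delta^{-2}\lesssim\D .
\]
Let $\Pi^*=(\mathcal M\,\Pi^{1/2})^2$, where $\mathcal M$ is the maximal operator in time. Since $\mathcal M$ is bounded on $L^2$, the integral of $\Pi^*$ is also $O(\D)$. For every $x'\in\partial\Omega\cap B_\rho(x_0)$,
\[
G_\rho(t,x)\lesssim\rho^3\Pi^*(t,x'),\qquad G_\rho(t,x)\lesssim\rho\int_{J_\rho}\Pi(t',x')\,dt'.
\]
Averaging the first bound over $x'$ gives
\[
\int_{\{\delta\le\rho\}}\min\{1,G_\rho\}^{8/7}\,d\mu_t\lesssim\rho^{d-2}\int_{\partial\Omega}\min\{1,\rho^3\Pi^*\}^{8/7}\,dS .
\]
Since $\sum_\rho\rho^{-3}\min\{1,\rho^3\Pi^*\}^{8/7}\lesssim\Pi^*$, we obtain \eqref{pa}. The second bound gives $C\rho^{d-1}\int_{J_\rho}\int_{\partial\Omega}\Pi$ for the same integral. The intervals $J_\rho$ are disjoint, so \eqref{pb} follows.
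\end{proof}

\begin{lemma}\label{point}
There is $c>0$ such that, with $\Phi_\rho=\varphi_\rho^{3-2\kappa}\ind{\varphi_\rho>c\rho}$, for all $k\ge1$ and $(t,x)\in(0,T)\times\overline\Omega$,
\[
\min\big\{|\nabla^ku(t,x)|,\ \delta(x)^{-k-1}\big\}\le C_k\tau(t)^{-k-1}+C_k\sum_{\delta(x)\le\rho\le\tau(t)}\rho^{-k-1}\Phi_\rho(t,x).
\]
\end{lemma}

\begin{proof}
We first apply Proposition \ref{key} at a single scale $\rho\le\tau(t)$. By Chebyshev's inequality, choose $t_0\in J_\rho$ with
\[
\rho\int|\nabla u(t_0)|^2W_\rho\lesssim E_\rho\qquad\text{and, if }d\ge2,\qquad\Pi_\rho(t_0)\lesssim G_\rho .
\]
Rescale by $\rho$ about $(t_0,x_0)$, so that $t$ becomes some $t_1\in[\frac14,\frac12]$. We have $\frac p{2-p}=\frac3\kappa$ and $\int_{U\cap B_L}\min\{1,\delta\}^{-1/2}\lesssim L^3$. So H\"older's inequality gives, for $L\ge1$,
\[
\|\nabla a\|^2_{L^p(B_L)}+\|\nabla u\|^2_{L^2_tL^p(B_L)}\lesssim L^{\bar d+2\kappa}E_\rho .
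\]
Suppose $0<\varphi_\rho<1$, and take $R=c_0/\varphi_\rho$ with $c_0$ small. Then \eqref{H1} holds, because $\bar d+2\kappa\le\frac94$. If $d\ge2$, \eqref{H2} follows from $G_\rho\le\varphi_\rho^{7/4}$. If $d<2$, it follows from \eqref{P}, since the integral in \eqref{H2} is at most $C\sum_{L\ge R}L^{d+2\kappa-2}E_\rho\lesssim R^{-2}$.

Thus the proposition applies when $\varphi_\rho\le c_1$, for a small $c_1>0$. Moreover $U\subset B_R$ when $\varphi_\rho\le c\rho$, for a suitable $c\le c_1$. In the original variables we obtain a field $V_\rho$ on $\overline\Omega\cap B_{2\rho}(x_0)$ with
\begin{equation}\label{Vr}
|\nabla^NV_\rho|\le C_N\rho^{-N-1},\qquad\rho^{-\frac12}\|u(t)-V_\rho\|_{L^2}\lesssim\varphi_\rho^\beta\ind{\varphi_\rho>c\rho}.
\end{equation}
If $\varphi_\rho=0$, then $u(t)=0$ and we take $V_\rho=0$.

We may assume $0<\delta(x)\le\tau(t)/2$. Indeed, the lemma is trivial for larger $\delta(x)$, and boundary points are reached by continuity along the normal. Let $\rho_0\in[\delta(x),2\delta(x))$ be dyadic. If $\varphi_{\rho_0}>c_1$, then $\delta(x)^{-k-1}\lesssim\rho_0^{-k-1}\Phi_{\rho_0}$ and we are done. Otherwise, let $\rho_1\le\tau(t)$ be the largest dyadic number with $\varphi_\rho\le c_1$ for all $\rho\in[\rho_0,\rho_1]$. Write
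\[
u(t)=V_{\rho_1}+\sum_{\rho_0\le\rho<\rho_1}(V_\rho-V_{2\rho})+(u(t)-V_{\rho_0}).
\]
Either $2\rho_1>\tau(t)$ or $\Phi_{2\rho_1}\gtrsim1$. So $|\nabla^kV_{\rho_1}(x)|\lesssim\rho_1^{-k-1}$ is bounded by the right side in the lemma. Next, interpolate between the two bounds in \eqref{Vr}, with $N$ large. This loses an arbitrarily small power and gives
\[
|\nabla^k(V_\rho-V_{2\rho})(x)|\lesssim\rho^{-k-1}(\Phi_\rho+\Phi_{2\rho}).
\]

For the last term, work in the variables rescaled by $\rho_0$, where $\frac12<|x|=\delta(x)\le1$. By \eqref{H1} and \eqref{P}, $u$ is $O(R^{-\kappa})$ in $L^2_tW^{1,p}(B_2)$, and $p\ge p_0$. If $c_1$ is small, Lemma \ref{eps} applies on the cylinder of radius $\frac14$ with top $(t_1,x)$. It bounds all derivatives of $\omega(t_1)$ on $B_{1/32}(x)$. By \eqref{Vr} we also have $\|u(t_1)\|_{L^2(B_2)}\lesssim1$. Hence $u(t_1)$ is bounded in every $C^N(B_{1/64}(x))$. The same interpolation gives, in the original variables,
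\[
|\nabla^k(u(t)-V_{\rho_0})(x)|\lesssim\rho_0^{-k-1}\Phi_{\rho_0}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(a) In both cases of \eqref{range} we have $q\le\frac{d+1}{k+1}$. The points of $\Omega_T$ where $|\nabla^ku|>C_kr_*^{-k-1}$ are therefore handled by Theorem \ref{int}(c); we may assume $C_k\ge1\ge r_*$. Note that $r_*\approx\min\{\tau,\delta\}$. So if $C$ is large, at all other points of $\{|\nabla^ku|>C\tau^{-k-1}\}$ we have $|\nabla^ku|\lesssim\delta^{-k-1}$. There we can absorb the first term in Lemma \ref{point}, and obtain
\[
|\nabla^ku|\lesssim\sum_{\delta\le\rho\le\tau}\rho^{-k-1}\Phi_\rho .
\]
We claim that, with $\bar q=\min\{q,1\}$,
\begin{equation}\label{qq}
\Big(\sum_\rho\rho^{-k-1}\Phi_\rho\Big)^q\lesssim\sum_\rho\rho^{-(k+1)q}\Phi_\rho^{\bar q}.
\end{equation}
For $q\le1$ this is subadditivity. For $q>1$, split the left sum at the length $\ell$ for which $\ell^{-(k+1)q}$ equals the right side, and use $\Phi_\rho\le1$ for $\rho\ge\ell$. Both parts are $O(\ell^{-k-1})$, which proves the claim.

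By \eqref{pa}, it now suffices to choose $\kappa$ so that
\[
\rho^{-(k+1)q}\Phi_\rho^{\bar q}\lesssim\rho^{-d-1}\varphi_\rho^\gamma .
\]

In the first case of \eqref{range}, $(k+1)q=d+1$ and $3\bar q>\bar d$. It is enough to take $\kappa$ so small that $(3-2\kappa)\bar q\ge\bar d+4\kappa$.

In the second case, $k\ge4$ and $q<\frac{d+1-\bar d}{k-2}\le\frac{\bar d}3$. Since $\varphi_\rho>c\rho$ wherever $\Phi_\rho\ne0$,
\[
\rho^{-(k+1)q}\Phi_\rho^q\lesssim\rho^{-(k+1)q+(3-2\kappa)q-\gamma}\varphi_\rho^\gamma\le\rho^{-(k-2)q-\bar d-6\kappa}\varphi_\rho^\gamma .
\]
It is enough to take $6\kappa\le d+1-\bar d-(k-2)q$.

(b) Let $k=1$ and $q=\frac{d-1}2\in(\frac23,1]$. Choose $\kappa$ with $(3-2\kappa)q\ge2+4\kappa$. At the points of $\Omega_T$ where $|\omega|>C_0r_*^{-2}$, we have $s<r_*$ and $|\omega|^q\lesssim s^{1-d}$, so Theorem \ref{int}(b) applies. At all other points of $\{|\omega|>C\tau^{-2}\}$, Lemma \ref{point} and \eqref{qq} give
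\[
|\omega|^q\lesssim\sum_{\delta\le\rho\le\tau}\rho^{1-d}\varphi_\rho^\gamma .
\]
We conclude by \eqref{pb}.
\end{proof}

\end{document}
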